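\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage{fullpage}
\newtheorem{theorem}{\textbf{Theorem}}
\newtheorem{proposition}{\textbf{Proposition}}
\newtheorem{lemma}{\textbf{Lemma}}
\newtheorem{conjecture}{\textbf{Conjecture}}
\newtheorem{problem}{\textbf{Problem}}
\newcommand\GL{\operatorname{GL}}
\newcommand\Gr{\operatorname{Gr}}
\newcommand\csm{c_{\mathrm{SM}}}
\newcommand\ssm{s_{\mathrm{SM}}}
\newcommand\Sch{\mathfrak{S}}

\title{Matrix coefficients of the graded principal series and Chern classes of Richardson cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The matrix coefficients of the intertwining operators diagonalize the
action of the torus on the Jacquet module of an unramified principal
series. In the graded limit, at the most singular parameter, this
action becomes the cup product on a flag variety, written in the basis
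of Chern-Schwartz-MacPherson classes of Schubert cells. A conjecture of
Kumar says that every Schubert class then acts by a nonnegative matrix.
For $\GL(n)$ we prove this for every permutation avoiding $1243$ and
$2143$, and for every Schur polynomial $s_\lambda(x_1,\dots,x_k)$ with
$\lambda_2-\lambda_{k-1}\leqslant 1$. For an arbitrary reductive group
we prove its analog on $G/P$ for all homogeneous Schubert varieties,
using Macdonald's spherical functions. We also show that the
equivariant Chern class of a Richardson cell need not be the class of
an effective cycle. The full conjecture remains open.
\end{abstract}
\maketitle

\section{Introduction}

Casselman~\cite{Casselman} studied the unramified principal series of a
$p$-adic group through its Iwahori fixed vectors. This space has two
natural bases, both indexed by the Weyl group $W$. The standard basis
$\phi_w$ consists of functions supported on single double cosets. The
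Casselman basis is defined by the intertwining operators, and it
diagonalizes the action of the torus on the Jacquet module. The
coefficients relating the two were investigated by Bump and
Nakasuji~\cite{BN}, and they are included among the matrix coefficients
$\sigma(u,v,w)$ of Bump and Chetard~\cite{BC}.

These coefficients have poles when the Satake parameter is singular.
The torus action still makes sense there, and one may ask for its
matrix in the standard basis. This is a geometric question. Aluffi,
Mihalcea, Sch\"urmann and Su~\cite{AMSS2} identified the standard basis
with dual motivic Chern classes of Schubert cells for the Langlands
dual group, and the torus action with multiplication by line bundles.
On passing to the graded Hecke algebra~\cite{LusztigGraded}, $K$-theory
is replaced by cohomology, and motivic Chern classes by
Chern-Schwartz-MacPherson (CSM) classes. We will be concerned with the
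most singular parameter, which corresponds to nonequivariant cohomology.

So let $G$ be a connected complex reductive group, with opposite Borel
subgroups $B$, $B^-$ and maximal torus $T=B\cap B^-$. If $u,v\in W$,
the \textit{Richardson cell} is
\[R_{u,v}=(B^-uB/B)\cap(BvB/B).\]
It is nonempty exactly when $u\leqslant v$ in the Bruhat order. Let
$\Sch_w\in H^{2\ell(w)}(G/B)$ be the Schubert class, and define
\[c(u,v,w)=\int_{G/B}\Sch_w\cdot\csm(R_{u,v}).\]
These are the coefficients of $\csm(R_{u,v})$ in the Schubert basis. If
$\ell(v)=\ell(u)+\ell(w)$, then $c(u,v,w)$ is the coefficient of
$\Sch_v$ in $\Sch_u\Sch_w$, and it is nonnegative because it counts
points. No such interpretation is known in general.

\begin{conjecture}[Kumar~\cite{Kumar}; see also {\cite[Section~9]{FGX}}]
\label{kumar}
We have $c(u,v,w)\geqslant 0$ for all $u,v,w\in W$.
\end{conjecture}

Kumar reports computer verifications for $\operatorname{SL}(5)$ and in
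rank two. He showed that the conjecture implies a sign rule for the
Euler characteristics of triple intersections of Schubert cells, and
this consequence was later proved by Sch\"urmann, Simpson and
Wang~\cite{SSW}. For $\GL(n)$, Fan, Guo and Xiong~\cite{FGX} proved the
conjecture when $\Sch_w$ is a Schur polynomial of hook shape.

For $\GL(n)$ the conjecture would also follow from the nonnegativity
conjecture of Fomin and Kirillov~\cite{FK}; compare Lee~\cite{Lee1}. By
the results of Postnikov~\cite{Postnikov} and of M\'esz\'aros, Panova
and Postnikov~\cite{MPP}, this route covers hooks, and hooks with a box
added in position $(2,2)$. But Lee~\cite{Lee2} has recently shown that
the Fomin-Kirillov conjecture is false, for the polynomial
$s_{(4,4)}(x_1,x_2,x_3)$. Our first result establishes
Conjecture~\ref{kumar} for two large families, both of which contain
this polynomial.

\begin{theorem}
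\label{maintheorem}
Let $G=\GL(n)$. Suppose that $w\in S_n$ satisfies one of the following
conditions.

\smallskip\noindent
(i) The permutation $w$ avoids the patterns $1243$ and $2143$.

\smallskip\noindent
(ii) We have $\Sch_w=s_\lambda(x_1,\dots,x_k)$, where $k\geqslant2$ and
$\lambda_2-\lambda_{k-1}\leqslant 1$.

\smallskip\noindent
Then $c(u,v,w)\geqslant0$ and $c(u,v,w_0ww_0)\geqslant 0$ for all
$u,v\in S_n$.
\end{theorem}

The permutations in (i) may have any number of descents, and they are
counted by the large Schr\"oder numbers (see~\cite{EM}). In (ii) the
first and last parts of $\lambda$ are unrestricted, and the condition
holds for hooks and for their complements in a rectangle with $k$ rows.
The proof is a recursion that involves no subtraction.

For other groups we consider the version of the conjecture on a partial
flag variety $G/P$, where a Richardson cell is again the intersection
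of a $B^-$-orbit and a $B$-orbit. Call a Schubert variety
\textit{homogeneous} if it equals $QP/P$ for a standard parabolic
subgroup $Q$. When $G/P$ is cominuscule, every smooth Schubert variety
is homogeneous~\cite{BP}.

\begin{theorem}
\label{homogeneous}
Let $G$ be any connected reductive group and $P$ a standard parabolic
subgroup. If $R\subseteq G/P$ is a Richardson cell and $X\subseteq G/P$
is a homogeneous Schubert variety, then
\[\int_{G/P}[X]\cdot\csm(R)\geqslant0.\]
\end{theorem}

Here the $p$-adic theory enters the proof. We use the positive
expansion of a Weyl character in Macdonald's spherical
functions~\cite{Macdonald}, due to Kato~\cite{Kato} and
Lusztig~\cite{Lusztig}, and let the residue cardinality tend to $1$.

It is natural to try to prove Conjecture~\ref{kumar} by exhibiting
effective cycles, as Huh~\cite{Huh} did for the CSM classes of Schubert
cells in Grassmannians. For Schubert cells the $T$-equivariant CSM
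classes are also expected to be positive~\cite{AM}. Our last result
shows that for Richardson cells no such construction can work
equivariantly.

\begin{theorem}
\label{nocycle}
Let $G=\GL(5)$, $u=12345$ and $v=45123$. Then the equivariant class
$\csm^T(R_{u,v})$ is not a nonnegative linear combination of
fundamental classes of $T$-stable subvarieties of $G/B$.
\end{theorem}

We emphasize that we do not settle Conjecture~\ref{kumar}, even for
Schur polynomials. The simplest family that our method does not reach
is the following.

\begin{problem}
Determine whether $c(u,v,w)\geqslant0$ when
$\Sch_w=s_{(m,m)}(x_1,x_2,x_3,x_4)$.
\end{problem}

\section{The Bruhat graph and the graded Hecke algebra}

Let $V$ be the real vector space with basis $[u]$, $u\in W$, and let
$V^+$ be the cone spanned by this basis. The group $W$ acts by
$y[u]=[uy^{-1}]$, preserving $V^+$. If $\beta$ is a positive root with
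reflection $r_\beta$, define
\[\tau_\beta[u]=\begin{cases}[ur_\beta]&\text{if $ur_\beta>u$,}\\
0&\text{otherwise.}\end{cases}\]
We let a weight $\lambda$ act on $V$ by
\begin{equation}
\label{weightaction}
\lambda=\sum_{\beta>0}\langle\lambda,\beta^\vee\rangle\,\tau_\beta .
\end{equation}
These operators commute and are nilpotent, as will be clear from
(\ref{chevalley}) below. So polynomials and power series in the weights
act on $V$. We will call $f$ \textit{positive} if $fV^+\subseteq V^+$.
Sums and products of positive elements are positive.

We write ${}^yf$ for the usual action of $W$ on polynomials, reserving
$yf$ for the product of operators on $V$. If $s$ is the reflection in a
simple root $\alpha$, let $\partial_sf=(f-{}^sf)/\alpha$. The next
lemma says that $V$ is a module for the graded Hecke algebra.

\begin{lemma}
\label{hecke}
We have $fs=s\,({}^sf)+\partial_sf$ as operators on $V$. In particular
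$f$ commutes with $s$ if ${}^sf=f$.
\end{lemma}

\begin{proof}
We have $s\tau_\beta s=\tau_{s(\beta)}$ if $\beta\neq\alpha$, while
$s\tau_\alpha s=s-\tau_\alpha$. Hence
$s\lambda s={}^s\lambda+\langle\lambda,\alpha^\vee\rangle s$, which is
the statement for linear $f$. The general case follows from the Leibniz
rule for $\partial_s$.
\end{proof}

For the rest of this section let $W=S_n$. If $i<j$, then
$\tau_{ij}[u]=[u\,(i\,j)]$ when $u(i)<u(j)$, and $\tau_{ij}[u]=0$
otherwise. The standard weights act by
\[x_i=\sum_{j>i}\tau_{ij}-\sum_{j<i}\tau_{ji}.\]
We write $\partial_i$ for $\partial_{s_i}$. All the positivity in
Theorem~\ref{maintheorem} will come from the following observation.

\begin{lemma}
\label{lowest}
If $u(b)$ is the smallest of $u(1),\dots,u(b)$, then $x_b[u]\in V^+$.
\end{lemma}

\begin{proof}
We have $\tau_{jb}[u]=0$ for all $j<b$.
\end{proof}

Now let $\zeta$ be an indeterminate, and extend all operators to
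$V[\zeta]$. Put
\[z_i=x_i-\zeta,\qquad Z_{a,b}=z_{a+1}z_{a+2}\cdots z_b,\qquad
E_a=x_1x_2\cdots x_a,\]
where empty products equal $1$. We use $[a,b]$ and $(a,b]$ for
intervals of integers. By Lemma~\ref{hecke},
\begin{equation}
\label{jm}
z_i=s_iz_{i+1}s_i+s_i .
\end{equation}
We will need two identities for the products $Z_{a,b}$.

\begin{lemma}
\label{cyclelemma}
Let $1\leqslant a<b$, and let $\gamma$ be the cycle with $\gamma(b)=a$
and $\gamma(i)=i+1$ for $a\leqslant i<b$. Then
\[\gamma Z_{a-1,b-1}\gamma^{-1}-Z_{a,b}
=\sum_{a<j\leqslant b}(j\,b)\,Z_{a,b-1}\,(j\,b)\,(a\,j),\]
where $(b\,b)=1$.
\end{lemma}

\begin{proof}
We may compute in $\operatorname{End}(V)\otimes\mathbb{R}(\zeta)$,
where the $z_i$ are invertible. For $j\in[a,b]$ put
$\tilde z_j=(j\,b)z_b(j\,b)$. Since $z_b$ commutes with the
permutations of $[a,b-1]$, we have $y\tilde z_jy^{-1}=\tilde z_{y(j)}$
for every permutation $y$ of $[a,b]$. Iterating (\ref{jm}) gives
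\[z_a=\tilde z_a+\sum_{a<j\leqslant b}(a\,j).\]
The product $Z=z_a\cdots z_b$ commutes with all permutations of
$[a,b]$. So the left side of the identity equals
\[Z\tilde z_a^{-1}-Zz_a^{-1}
=Zz_a^{-1}(z_a-\tilde z_a)\tilde z_a^{-1}
=\sum_{a<j\leqslant b}Zz_a^{-1}\tilde z_j^{-1}(a\,j).\]
Finally $(j\,b)$ commutes with $Zz_a^{-1}$, and
$Zz_a^{-1}z_b^{-1}=Z_{a,b-1}$.
\end{proof}

\begin{lemma}
\label{merge}
Let $0\leqslant p\leqslant k$ and
$0\leqslant a\leqslant b\leqslant k$. Suppose that $y\in S_k$ maps
$[1,a]$ into $[1,p]$ and $(a,b]$ into $(p,k]$. Then
$Z_{0,p}\,y\,Z_{a,b}$ is a sum of operators $y'Z_{0,q}\,y''$ with
$y',y''\in S_k$ and $0\leqslant q\leqslant k$.
\end{lemma}

\begin{proof}
If $I\subseteq[1,k]$ has $q$ elements, put $Z_I=y'Z_{0,q}(y')^{-1}$,
where $y'\in S_k$ maps $[1,q]$ onto $I$. By Lemma~\ref{hecke} this does
not depend on $y'$. Iterating (\ref{jm}) gives
\begin{equation}
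\label{jmtwo}
z_j=Z_{\{j\}}-\sum_{m<j}(m\,j).
\end{equation}
Conjugating the identity $Z_{0,q}z_{q+1}=Z_{0,q+1}$, we deduce that
\begin{equation}
\label{addone}
Z_IZ_{\{i\}}=Z_{I\cup\{i\}}+\sum_{m\in I}Z_I\,(m\,i)\qquad(i\notin I).
\end{equation}

For $a\leqslant j\leqslant b$, call a pair $(I,y)$ \textit{admissible
for $j$} if $y[1,j]\subseteq I$ and $y(j,b]$ is disjoint from $I$. By
hypothesis $([1,p],y)$ is admissible for $a$. Suppose that $(I,y)$ is
admissible for $j-1$, where $j\leqslant b$, and put $i=y(j)$. Then
$i\notin I$, and by (\ref{jmtwo}) and (\ref{addone})
\[Z_I\,y\,z_j=Z_I\Bigl(Z_{\{i\}}-\sum_{m\in y[1,j-1]}(m\,i)\Bigr)y
=Z_{I\cup\{i\}}\,y+\sum_{m\in I\setminus y[1,j-1]}Z_I\,(m\,i)\,y.\]
The pair $(I\cup\{i\},y)$ is admissible for $j$. So is each
$(I,(m\,i)y)$, because $(m\,i)$ fixes $y[1,j-1]$ and $y(j,b]$ pointwise
and sends $y(j)$ into $I$. Multiplying successively by
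$z_{a+1},\dots,z_b$ proves the lemma.
\end{proof}

\section{Matrix coefficients and Chern classes}
\label{sec:chern}

Let $G$ be arbitrary again. We recall the known facts that identify
$c(u,v,w)$ with a matrix coefficient of $V$. Write $Y_u=B^-uB/B$ and
$X_v=BvB/B$ for the cells, and $\ssm=\csm/c(T_{G/B})$. The classes
$\csm(Y_u)$ form a basis of $H^*(G/B)$. We regard weights as elements
of $H^2(G/B)$, with dominant weights corresponding to nef classes.

First, there is the Chevalley formula (\cite{Su,AMSS1}; see~\cite{FGX}
for $\GL(n)$):
\begin{equation}
\label{chevalley}
\lambda\cdot\csm(Y_u)=\sum_{\substack{\beta>0\\ur_\beta>u}}
\langle\lambda,\beta^\vee\rangle\,\csm(Y_{ur_\beta}).
\end{equation}
Thus $[u]\mapsto\csm(Y_u)$ identifies $V$ with $H^*(G/B,\mathbb{R})$,
and (\ref{weightaction}) with the cup product. Second, there are the
duality theorem~\cite[Theorem~7.1]{AMSS1} and Sch\"urmann's product
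formula for transversal intersections~\cite{Schurmann}:
\begin{equation}
\label{duality}
\int\csm(Y_u)\,\ssm(X_v)=\delta_{u,v},\qquad
\csm(Y_u\cap X_v)=\csm(Y_u)\,\ssm(X_v).
\end{equation}
Together these give the following, which is observed in~\cite{FGX}.

\begin{proposition}
\label{dictionary}
For any polynomial $f$, the coefficient of $[v]$ in $f[u]$ is
$\int f\cdot\csm(R_{u,v})$. In particular, $c(u,v,w)\geqslant0$ for all
$u$ and $v$ if and only if $\Sch_w$ is positive.
\end{proposition}

We will also use two variants. The formulas (\ref{duality}) hold on
$G/P$. They also hold for Ohmoto's $T$-equivariant
classes~\cite{Ohmoto} (see~\cite{AMSS1,FGSX}), and then
(\ref{chevalley}) acquires the additional term
$\lambda|_u\,\csm^T(Y_u)$, where $\lambda|_u$ is the restriction to the
fixed point $u$. For $\GL(n)$ we write $x_i|_u=t_{u(i)}$.

For $\GL(n)$ the class $\Sch_w$ is given by the Schubert
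polynomial~\cite{MacdonaldNotes}. We recall that
$\partial_i\Sch_w=\Sch_{ws_i}$ if $w(i)>w(i+1)$, and that $\Sch_w$ is a
product of monomials $E_l$ if $w$ avoids $132$.

\section{Properties of positive polynomials}

In this section $W=S_n$. We begin with the hooks, whose positivity is
due to~\cite{FGX}. The proof is short, and it is a model for the
argument that follows. We abbreviate $f(x_1,\dots,x_l)$ to $f(l)$ when
$f$ is a symmetric function.

\begin{proposition}
\label{hooks}
If $\eta=(a,1^b)$ is a hook, then $s_\eta(l)$ is positive. In
particular so are $h_a(l)$, $e_b(l)$ and $E_l$. Moreover
$\partial_i\partial_{i+1}\cdots\partial_l\,s_\eta(l)$ is positive for
$1\leqslant i\leqslant l<n$.
\end{proposition}

\begin{proof}
Since $s_{\eta/(j)}=h_{a-j}e_b$ for $j\geqslant1$, the branching rule
gives
\begin{equation}
\label{branch}
s_\eta(l)=s_\eta(l-1)+h_{a-1}(l)\,e_b(l-1)\,x_l .
\end{equation}
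The left side commutes with $S_l$. So to prove that
$s_\eta(l)[u]\in V^+$ we may assume that $u(l)$ is the smallest of
$u(1),\dots,u(l)$. The first statement then follows from
Lemma~\ref{lowest}, by induction on $l+|\eta|$.

From (\ref{branch}) we also obtain
$\partial_ls_\eta(l)=h_{a-1}(l+1)\,e_b(l-1)$. Hence
\[\partial_i\cdots\partial_l\,s_\eta(l)=h_{a-1}(l+1)\,e_{b-l+i}(i-1),\]
which is positive by the first statement.
\end{proof}

For $0\leqslant a\leqslant b\leqslant n$ define the polynomial
\[P_{a,b}=\frac{E_b-E_aZ_{a,b}}{\zeta}\in\mathbb{Z}[x_1,\dots,x_b,\zeta].\]
It is invariant under the permutations of $[1,a]$ and of $(a,b]$, and
$P_{a,a}=0$. The following identities are immediate from the
definition:
\begin{align}
P_{a,b}&=P_{a,b-1}\,x_b+Z_{a,b-1}E_a&&(a<b),\label{pone}\\
P_{a,b}&=P_{a-1,b}-Z_{a,b}E_{a-1}&&(a\geqslant1).\label{ptwo}
\end{align}
Let $N_{a,b}\subseteq V[\zeta]$ be the cone spanned by the vectors
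$yZ_{a',b'}[u']$, where $u'\in S_n$, $y\in S_b$,
$0\leqslant a'\leqslant b'\leqslant b$, and
\[y[1,a']\subseteq[1,a],\qquad y(a',b']\subseteq(a,b].\]
This cone is also stable under the permutations of $[1,a]$ and of
$(a,b]$.

\begin{lemma}
\label{sweep}
For every $u\in S_n$ we have $P_{a,b}[u]\in N_{a,b}$.
\end{lemma}

\begin{proof}
We argue by induction on $b$, and we may assume that $a<b$. By the
invariance of $P_{a,b}$ and $N_{a,b}$, we may also assume that the
smallest of $u(1),\dots,u(b)$ is either $u(b)$ or, if $a\geqslant1$,
$u(a)$.

Suppose that it is $u(b)$. Then $x_b[u]$ and $E_a[u]$ are in $V^+$, by
Lemma~\ref{lowest} and Proposition~\ref{hooks}. By induction
$P_{a,b-1}V^+\subseteq N_{a,b-1}\subseteq N_{a,b}$, and
$Z_{a,b-1}V^+\subseteq N_{a,b}$ by definition. So the statement follows
from (\ref{pone}).

Suppose that it is $u(a)$. Let $\gamma$ be the cycle of
Lemma~\ref{cyclelemma}. It commutes with $P_{a-1,b}$ and with
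$E_{a-1}$, so (\ref{pone}) gives
\[P_{a-1,b}=\gamma P_{a-1,b-1}\,x_b\gamma^{-1}
+\gamma Z_{a-1,b-1}\gamma^{-1}E_{a-1}.\]
Substituting this in (\ref{ptwo}) and using Lemma~\ref{cyclelemma}, we
obtain
\begin{equation}
\label{pthree}
P_{a,b}=\gamma P_{a-1,b-1}\,x_b\gamma^{-1}
+\sum_{a<j\leqslant b}(j\,b)\,Z_{a,b-1}\,(j\,b)\,(a\,j)\,E_{a-1}.
\end{equation}
Now $\gamma^{-1}[u]=[u\gamma]$ and $u\gamma(b)=u(a)$, so
$x_b\gamma^{-1}[u]\in V^+$ by Lemma~\ref{lowest}. By induction the
first term of (\ref{pthree}) sends $[u]$ into $\gamma N_{a-1,b-1}$.
This is contained in $N_{a,b}$, since $\gamma$ fixes $[1,a-1]$ and maps
$(a-1,b-1]$ onto $(a,b]$. The $j$-th term of the sum sends $[u]$ into
$(j\,b)Z_{a,b-1}V^+$, which is contained in $N_{a,b}$ too.
\end{proof}

The next result is the heart of Theorem~\ref{maintheorem}.
Geometrically, $\partial_a\cdots\partial_l$ is the pushforward along a
projective bundle, and $\zeta$ stands for the class of its tautological
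line. A product $\partial_a\cdots\partial_l$ with $a=l+1$ is the
identity.

\begin{proposition}
\label{closure}
Let $1\leqslant l<n$, and let $g\in\mathbb{Z}[x_1,\dots,x_n]$ be
symmetric in $x_1,\dots,x_l$. Suppose that
$\partial_a\partial_{a+1}\cdots\partial_l\,g$ is positive for all
$1\leqslant a\leqslant l+1$. Then the same is true with $g$ replaced by
$E_l\,g$.
\end{proposition}

\begin{proof}
Put $k=l+1$. If $f$ is symmetric in $x_1,\dots,x_l$, let $f^{(i)}$ be
the result of exchanging $x_i$ and $x_k$ in $f$. The usual formula for
an iterated divided difference reads
\begin{equation}
\label{lagrange}
\partial_{p+1}\cdots\partial_l\,f=\sum_{p<i\leqslant k}
\frac{f^{(i)}}{\prod_{j\in(p,k],\,j\neq i}(x_j-x_i)}
\qquad(0\leqslant p\leqslant l).
\end{equation}
The polynomials $g_m=\partial_1\cdots\partial_l(x_k^mg)$ are symmetric
in $x_1,\dots,x_k$. So by Lemma~\ref{hecke} the linear map
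\[\Lambda:V[\zeta]\longrightarrow V,\qquad
\Lambda(\zeta^m\xi)=g_m\xi\quad(\xi\in V),\]
commutes with $S_k$. If $F(x,\zeta)$ is any polynomial, then
(\ref{lagrange}) with $p=0$ shows that
$\Lambda(F\xi)=\langle F\rangle\xi$ for $\xi\in V$, where
$\langle F\rangle$ is the polynomial
\[\langle F\rangle=\sum_{i=1}^k
\frac{F(x,x_i)\,g^{(i)}}{\prod_{j\leqslant k,\,j\neq i}(x_j-x_i)}.\]
The product $Z_{0,p}$ vanishes at $\zeta=x_i$ for $i\leqslant p$. For
$p<i\leqslant k$ the value of $P_{p,k}$ at $\zeta=x_i$ is
$E_k/x_i=E_l^{(i)}$. Comparing with (\ref{lagrange}), we find that
$\langle Z_{0,k}\rangle=0$ and
\[\langle Z_{0,p}\rangle=\partial_{p+1}\cdots\partial_l\,g,\qquad
\langle Z_{0,p}P_{p,k}\rangle=\partial_{p+1}\cdots\partial_l(E_l\,g)
\qquad(0\leqslant p\leqslant l).\]
In particular every $\langle Z_{0,q}\rangle$ with
$0\leqslant q\leqslant k$ is positive.

By Lemma~\ref{sweep} we have $P_{p,k}[u]\in N_{p,k}$. Then by
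Lemma~\ref{merge} the vector $Z_{0,p}P_{p,k}[u]$ is a nonnegative
combination of vectors $yZ_{0,q}[u']$ with $y\in S_k$. Applying
$\Lambda$, we see that $\bigl(\partial_{p+1}\cdots\partial_l(E_lg)\bigr)[u]$
is a nonnegative combination of the vectors
$y\langle Z_{0,q}\rangle[u']$. These lie in $V^+$.
\end{proof}

\begin{proposition}
\label{monomials}
Let $b<n$, and let $M$ be a product of monomials $E_l$ with
$1\leqslant l\leqslant b$. Then
$\partial_a\partial_{a+1}\cdots\partial_bM$ is positive for all
$1\leqslant a\leqslant b+1$.
\end{proposition}

\begin{proof}
We use induction on the number of factors, the case $M=1$ being clear.
Write $M=E_lM'$, where $l$ is the smallest index that occurs. Note that
$E_l$ commutes with $\partial_i$ for $i\neq l$. If $a>l$ then
$\partial_a\cdots\partial_bM=E_l\,\partial_a\cdots\partial_bM'$, which
is positive by induction.

If $a\leqslant l$, put $g=\partial_{l+1}\cdots\partial_bM'$. By the
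choice of $l$ this is symmetric in $x_1,\dots,x_l$, and by induction it
satisfies the hypothesis of Proposition~\ref{closure}. Therefore
$\partial_a\cdots\partial_bM=\partial_a\cdots\partial_l(E_l\,g)$ is
positive.
\end{proof}

\section{Proof of Theorem~\ref{maintheorem}}

The diagram automorphism of the flag variety shows that $c(u,v,w)$ is
unchanged when $u$, $v$ and $w$ are all conjugated by $w_0$. So by
Proposition~\ref{dictionary} it is enough to prove that $\Sch_w$ is
positive.

\begin{proof}[Proof in case (i)]
Cut the word $w(1)\cdots w(n)$ into blocks, starting a new block at
each left-to-right minimum. The first entry of a block, which we call
its \textit{leader}, is smaller than every other entry of that block
and of the earlier blocks. Let $w'$ be obtained by moving each leader
to the end of its block.

We claim that $w'$ avoids $132$. Suppose that entries $p,r,q$ occur in
$w'$ in this order, with $p<q<r$. The leaders are still left-to-right
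minima in $w'$, so $r$ and $q$ are not leaders. Hence $p,r,q$ occur in
the same order in $w$. Let $m$ be the leader of the block containing
$r$. It follows $r$ in $w'$, so $m\neq p$ and thus $m<p$. In $w$ both
$m$ and $p$ precede $r$. Then $m,p,r,q$ form a pattern $1243$ or
$2143$, contrary to hypothesis.

Thus $\Sch_{w'}$ is a product of monomials $E_l$. If the $j$-th block
occupies the positions $[a_j,b_j+1]$, put
$\Delta_j=\partial_{a_j}\cdots\partial_{b_j}$. Each step that moves a
leader back to the left decreases the length, so
$\Sch_w=\bigl(\prod_j\Delta_j\bigr)\Sch_{w'}$. Write
$\Sch_{w'}=M_0\prod_jM_j$, where $M_j$ collects the factors $E_l$ with
$a_j\leqslant l\leqslant b_j$ and $M_0$ collects the rest. Both $M_j$
and $\Delta_jM_j$ are invariant under permutations within the other
blocks, and $M_0$ is invariant under permutations within every block.
Hence
\[\Sch_w=M_0\prod_j(\Delta_jM_j).\]
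Every factor is positive, by Propositions~\ref{hooks}
and~\ref{monomials}.
\end{proof}

\begin{proof}[Proof in case (ii)]
After removing the positive factor $E_k^{\lambda_k}$ we may assume that
$\lambda_k=0$. Put $l=k-1$. Expanding the bialternant formula along its
last row and using (\ref{lagrange}) gives
\[s_\lambda(k)=\partial_1\cdots\partial_l\bigl(E_l\,s_\lambda(l)\bigr)
=\partial_1\cdots\partial_l\bigl(E_l^{\lambda_l+1}s_\eta(l)\bigr),\]
where $\eta_i=\lambda_i-\lambda_l$ for $i\leqslant l$. By hypothesis
$\eta$ is a hook or is empty. So $g=s_\eta(l)$ satisfies the hypothesis
of Proposition~\ref{closure}, by Proposition~\ref{hooks}. Applying
Proposition~\ref{closure} $\lambda_l+1$ times, we conclude that
$s_\lambda(k)$ is positive.
\end{proof}

\section{Proofs of Theorems~\ref{homogeneous} and~\ref{nocycle}}

Let $L$ be the Levi subgroup of $P$, with Weyl group $W_L$ and positive
roots $\Phi_L^+$. Let $\varepsilon:V\to\mathbb{R}[W/W_L]$ be the
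natural map. The cell $Y_u$ maps onto the corresponding cell of $G/P$
with affine spaces as fibers, so $\varepsilon$ is the pushforward to
$G/P$, written in the bases of CSM classes. Call a power series $f$
\textit{$P$-positive} if $\varepsilon f$ has a nonnegative matrix. By
the projection formula and (\ref{duality}) on $G/P$,
Theorem~\ref{homogeneous} says that the pullback of $[X]$ is
$P$-positive.

\begin{lemma}
\label{spherical}
If $\mu$ is a real dominant weight for $G$, then
\[H_\mu=\sum_{y\in W_L}{\vphantom{\Bigl(}}^{y}\Bigl(e^\mu
\prod_{\alpha\in\Phi_L^+}\frac{1+\alpha}{\alpha}\Bigr)\]
is $P$-positive, and its constant term is at least $1$.
\end{lemma}

\begin{proof}
If $s=r_\alpha$ is a simple reflection in $W_L$, put
\[D_sf={}^sf+\partial_sf={}^s\bigl((1+\alpha^{-1})f\bigr)+\alpha^{-1}f.\]
These operators generate an action $y\mapsto D_y$ of $W_L$, namely the
one in the polynomial representation of the graded Hecke algebra. Since
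$\varepsilon s=\varepsilon$, Lemma~\ref{hecke} gives
$\varepsilon fs=\varepsilon(D_sf)$. So with $D=\sum_yD_y$,
\begin{equation}
\label{symmetrize}
\varepsilon(Df)=\varepsilon f\sum_{y\in W_L}y .
\end{equation}

We compute $D$ as in the proof of Macdonald's formula. Write
$Df=\sum_y{}^y(a_yf)$ with rational functions $a_y$. We have $D_sD=D$,
and $D_sh=h$ only if ${}^sh=h$. So $Df$ is always $W_L$-invariant,
which forces the $a_y$ to be equal. If $y$ is the longest element of
$W_L$, then only $D_y$ contributes to $a_y$, and a reduced word gives
$a_y=\prod_{\alpha\in\Phi_L^+}(1+\alpha^{-1})$. Therefore
$H_\mu=De^\mu$.

By (\ref{weightaction}) both $e^\mu$ and $e^\mu-1$ are positive, so
$H_\mu$ is $P$-positive by (\ref{symmetrize}). Every weight annihilates
$[w_0]$, so applying (\ref{symmetrize}) to $[w_0]$ gives the bound on
the constant term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{homogeneous}]
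Let $X=QP/P$, and choose a dominant weight $\lambda$ that is the class
of an ample line bundle on $G/Q$. For a positive integer $N$ let
$\chi_N$ be the character of the irreducible representation of $L$ with
highest weight $N\lambda$, and let $d_N$ be its degree. The theorem of
Kato and Lusztig~\cite{Kato,Lusztig} states that
\begin{equation}
\label{katolusztig}
\chi_N=\sum_\mu\frac{K_{N\lambda,\mu}(t)}{W_\mu(t)}
\sum_{y\in W_L}{\vphantom{\Bigl(}}^{y}\Bigl(e^\mu
\prod_{\alpha\in\Phi_L^+}\frac{1-te^{-\alpha}}{1-e^{-\alpha}}\Bigr).
\end{equation}
Here $\mu$ runs over the $L$-dominant weights of the representation,
$W_\mu(t)$ is the Poincar\'e polynomial of the stabilizer of $\mu$ in
$W_L$, and the polynomials $K_{N\lambda,\mu}(t)$ have nonnegative
coefficients. Each such $\mu$ is dominant for $G$. Indeed,
$N\lambda-\mu$ is a sum of simple roots of $L$, and these pair
nonpositively with the remaining simple coroots.

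In (\ref{katolusztig}) take $t=e^{-1/N}$, replace every $e^\nu$ by the
power series $e^{\nu/N}$, and divide by $d_N$. The left side becomes a
power series $F_N$ with constant term $1$. Only terms of degree at most
$\dim G/B$ act on $V$, and we discard the others. As $N\to\infty$,
\[\alpha\,\frac{1-e^{-(1+\alpha)/N}}{1-e^{-\alpha/N}}\longrightarrow1+\alpha\]
coefficient by coefficient, and the points $\mu/N$ stay in a fixed
compact set. Moreover $f\mapsto\sum_y{}^y(f/\prod\alpha)$ is a
homogeneous linear operator on power series. It follows that
\[F_N=\sum_\mu a_{N,\mu}\bigl(H_{\mu/N}+o(1)\bigr),\qquad a_{N,\mu}\geqslant0,\]
where the error is uniform in $\mu$. Comparing constant terms and using
Lemma~\ref{spherical}, we see that $\sum_\mu a_{N,\mu}$ is bounded. So
$F_N$ differs by $o(1)$ from a $P$-positive series.

Let $\pi:G/(P\cap Q)\to G/P$ be the projection. By the Borel-Weil and
Grothendieck-Riemann-Roch theorems, $\chi_N$ represents the class
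$\pi_*(e^{N\lambda}\operatorname{td}(T_\pi))$. Hence the class of $F_N$
converges to a positive multiple of $\pi_*(e^\lambda)$. Therefore
$\pi_*(e^\lambda)$ is $P$-positive.

The same holds with $m\lambda$ in place of $\lambda$ for every positive
integer $m$. Let $d=\dim G/Q$, so that $\lambda^{d+1}=0$. Dividing by
$m^d$ and letting $m\to\infty$, we find that $\pi_*(\lambda^d)$ is
$P$-positive. On $G/(P\cap Q)$ the class $\lambda^d$ is a positive
multiple of the class of the fiber $Q/(P\cap Q)$, and $\pi$ maps this
fiber isomorphically onto $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nocycle}]
Let $\xi$ be the component of $\csm^T(R_{u,v})$ of complex dimension
$4$, pushed forward to the Grassmannian $\Gr(2,5)$. If the theorem is
false, then $\xi=\sum a_Y[Y]$, where $a_Y>0$ and the $Y$ are $T$-stable
irreducible fourfolds. We will compare the nonequivariant integrals of
$s_{(2,2)}=(x_1x_2)^2$ and $s_{(3,1)}=x_1x_2h_2(x_1,x_2)$ over the two
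sides.

We begin with $\xi$, using Proposition~\ref{dictionary}. From the
definition of the $x_i$,
\begin{align*}
x_1x_2[12345]={}&[23145]+[34125]+[24315]+[25341]+[35142]\\
&+[43215]+[45312]+[53241]+[54321].
\end{align*}
Symmetric polynomials in $x_1,x_2$ do not increase the entries in
positions $3,4,5$, so only the first two terms can lead to $v=45123$.
The coefficient of $[v]$ is $1$ in both $x_1x_2[23145]$ and
$x_1x_2[34125]$. It is $2$ in $(x_1+x_2)^2[23145]$ and $1$ in
$(x_1+x_2)^2[34125]$. Since $h_2=(x_1+x_2)^2-x_1x_2$, this gives
\begin{equation}
\label{twoone}
\int_\xi s_{(2,2)}=2,\qquad\int_\xi s_{(3,1)}=1.
\end{equation}

Next we show that each $Y$ has a dense $T$-orbit. Let
$\epsilon_1,\dots,\epsilon_5$ be the standard basis of $\mathbb{R}^5$.
By the equivariant formulas of Section~\ref{sec:chern},
\[\int_\xi(x_1+x_2)^m=\sum h_{m-4}(\omega_0,\dots,\omega_4),\qquad
\omega_i=t_{u_i(1)}+t_{u_i(2)}.\]
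The sum is over the paths $u=u_0<u_1<\dots<u_4=v$ in which each step is
right multiplication by a transposition $(a\,b)$ with
$a\leqslant2<b$. Hence $\int_\xi e^{x_1+x_2}$ is the Laplace transform
of a sum of uniform measures on the simplices with vertices
$\epsilon_{u_i(1)}+\epsilon_{u_i(2)}$. The four transpositions
$u_iu_{i-1}^{-1}$ have a $5$-cycle as their product, so they are the
edges of a tree. Thus each simplex has dimension $4$, and the measure
gives no mass to sets of lower dimension.

On the other hand $\int_Ye^{x_1+x_2}$ is the Laplace transform of the
Duistermaat-Heckman measure of $Y$~\cite{BrionProcesi}. This is a
nonzero positive measure, supported on the convex hull of those
$\epsilon_i+\epsilon_j$ for which the Pl\"ucker coordinate $p_{ij}$
does not vanish on $Y$. So this convex hull has dimension $4$. A
general point $S\in Y$ therefore has finite stabilizer in
$T/\mathbb{C}^\times$, and its orbit is dense in $Y$.

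Now $s_{(2,2)}$ is the class of the set of planes contained in a
general $3$-dimensional subspace $U$. By Kleiman's transversality
theorem, $\int_Ys_{(2,2)}$ counts the planes $gS\subseteq U$ with
$g\in T$. This condition is linear in the diagonal entries of $g$, and
it has finitely many solutions in $T/\mathbb{C}^\times$. So it has at
most one, and $\int_Ys_{(2,2)}\leqslant1$.

Finally $s_{(3,1)}=h_1h_3$ on $\Gr(2,5)$, where $h_1$ is ample and
$h_3$ is the class of the set of planes containing a general vector. As
its stabilizer is finite, $S$ lies in no coordinate hyperplane. So a
general vector lies in some $gS$. Hence $h_3\cdot[Y]$ is the class of a
nonempty curve, and $\int_Ys_{(3,1)}\geqslant1$. Summing over $Y$ gives
$\int_\xi s_{(2,2)}\leqslant\int_\xi s_{(3,1)}$, which contradicts
(\ref{twoone}).
\end{proof}

\end{document}
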